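\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\K}{\mathbb K}
\newcommand{\bU}{\mathbb U}
\newcommand{\bL}{\mathbb L}
\newcommand{\cc}{\mathsf c}
\newcommand{\cs}{\mathsf s}
\newcommand{\rr}{\mathsf r}
\newcommand{\ee}{\mathfrak e}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\lessapprox}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Vext}{V^{\mathrm{ext}}}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\psia}{\psi^{(a)}_\varphi}

\title{The exact accuracy of higher order corrections\\ to the mean-field dynamics of bosons}
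\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $N$ bosons in $\R^d$ with a pair interaction $(N-1)^{-1}N^{d\beta}v(N^\beta\cdot)$ of either sign. The initial state is a condensate with $O(N^{1-\gamma})$ excitations of arbitrary energy. Boßmann, Pavlovi\'c, Pickl and Soffer approximated the dynamics in norm by finite Duhamel expansions, for $\beta<\frac1{4d}$ and $\gamma>\frac{2+d\beta}3$. We determine the accuracy of these expansions. Up to an arbitrarily small power of $N$, the worst-case squared error at order $a$ is $N^{-a\delta}$ whenever
\[
\delta=\min\{3\gamma-2-(d-4)_+\beta,\ \gamma-2(d-2)_+\beta\}
\]
is positive. We prove upper and lower bounds in every dimension and at every order, assuming additional smoothness if $d\ge5$. For $\gamma=1$, the result covers all $\beta\ge0$ if $d\le2$ and all $\beta<\frac1{2(d-2)}$ if $d\geq3$.
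\end{abstract}

\section{Introduction}

Let $N$ bosons in $\R^d$, $d\ge1$, evolve under the Hamiltonian
\[
H(t)=\sum_{j=1}^N\big(-\Delta_j+\Vext(t,x_j)\big)+\frac1{N-1}\sum_{i<j}w(x_i-x_j),
\qquad w(x)=N^{d\beta}v(N^\beta x),
\]
where $\beta\ge0$. We write $\psi(t)$ for the solution of the Schrödinger equation with initial datum $\psi_0\in L^2_{\rm sym}(\R^{dN})$. Initially, all but $O(N^{1-\gamma})$ particles occupy one state $\varphi_0$, where $\gamma\in(0,1]$.

Boßmann, Pavlovi\'c, Pickl and Soffer \cite{BPPS} constructed functions $\psia(t)$, $a\in\mathbb N$, by expanding around a number conserving Bogoliubov evolution. They proved
\begin{equation}\label{old}
\|\psi(t)-\psia(t)\|^2\le C_a(t)N^{-a\delta_0},\qquad \delta_0=\min\{1-4d\beta,\ 3\gamma-2-d\beta\},
\end{equation}
provided that $\delta_0>0$. We show that, for the same functions, the correct exponent is
\begin{equation}\label{delta}
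\delta(\beta,\gamma):=\min\big\{3\gamma-2-(d-4)_+\beta,\ \gamma-2(d-2)_+\beta\big\}.
\end{equation}
It is larger than $\delta_0$ for every $\beta>0$. Theorem~\ref{thm:upper} gives the upper bound $N^{-a\delta+\epsilon}$ wherever $\delta>0$, and Theorem~\ref{thm:lower} gives the lower bound $N^{-a\delta}$ for every $a$. In the physical dimensions, the admissible parameters compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c}
 & range of \eqref{old} & range of Theorem~\ref{thm:upper}\\\hline
$d=1$ & $\beta<\frac14,\ \gamma>\frac{2+\beta}3$ & all $\beta$, $\ \gamma>\frac23$\\
$d=2$ & $\beta<\frac18,\ \gamma>\frac{2+2\beta}3$ & all $\beta$, $\ \gamma>\frac23$\\
$d=3$ & $\beta<\frac1{12},\ \gamma>\frac23+\beta$ & $\beta<\frac12,\ \gamma>\max\{\frac23,2\beta\}$
\end{tabular}
\end{center}

As in \cite{BPPS}, nothing is assumed about the sign of $v$ or the energy of the excitations. All excitations may therefore gather in a ball of radius $N^{-\beta}$, and estimates at a fixed time cannot give \eqref{delta}. We use that such configurations disperse quickly. The main step is a bound on time integrals of the cubic interaction term with the right dependence on both $N^\beta$ and the number of excitations. It rests on an estimate for two successive collisions of three particles (Lemma~\ref{lem:two}). A dyadic decomposition in time then controls all higher orders at a logarithmic cost.

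\medskip
\noindent\textbf{Notation.}
We write $X\ls Y$ if $X\le CY$, and $X\la Y$ if $X\le C_\epsilon N^\epsilon Y$ for every $\epsilon>0$. Constants may depend on the fixed parameters and bounds in the assumptions, and on the order of an expansion. They do not depend on $N$, on $t\in[0,T]$ or on the excitation cut-off $M$. We set $x_+=\max\{x,0\}$, $\lr x=(1+|x|^2)^{1/2}$ and
\[
\lambda=N^\beta,\quad \kappa=\lambda^{(d-2)_+},\quad \nu=\lambda^{(d-4)_+},\quad g=(N-1)^{-\frac12},\quad
\ee_M=\Big(\frac{M^3\nu+M\kappa^2}N\Big)^{\frac12}.
\]
Thus $\nu\le\kappa$, and $\ee_M^2\asymp N^{-\delta}$ for $M=N^{1-\gamma}$. The symbol $\iint$ denotes integration over $x,y\in\R^d$, and in such integrals $w$ stands for $w(x-y)$.

\section{Known results}

\subsection{Leading order: the condensate}

On the level of reduced densities, $\psi(t)$ is described by the solution $\varphi=\varphi_t$ of the Hartree equation
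\begin{equation}\label{hartree}
i\partial_t\varphi=h\varphi,\qquad h=-\Delta+\Vext+V^\varphi-\mu^\varphi,\qquad V^\varphi=w*|\varphi|^2,\qquad \mu^\varphi=\tfrac12\lr{\varphi,V^\varphi\varphi}.
\end{equation}
Derivations of this equation and of its limit as $N\to\infty$ use hierarchies \cite{Spohn,ESY}, coherent states \cite{RS,CLS} or counting functionals \cite{Pickl}.

\subsection{Next-to-leading order: approximation in norm}

A norm approximation must also follow the excitations. For $\beta=0$ this was achieved by Bogoliubov theory in \cite{GV79,GMM,LNS,MPP}.

In three dimensions, the range $\beta<\frac13$ was treated in \cite{GM,NN1}. Kuz \cite{Kuz} reached $\beta<\frac12$ for repulsive interactions in the Fock space setting, and argued heuristically that this is the limit of the approximation. Nam and Napi\'orkowski \cite{NN2} covered the same range for $N$-body states with quasi-free excitations obeying a kinetic energy bound. Their squared error is $N^{(2\beta-1+\epsilon)/2}$. Approximations that incorporate two-body scattering extend to $\beta<1$ \cite{BNNS} and $\beta=1$ \cite{COS}.

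For attractive interactions and under energy bounds, \cite{NN3} covers $d=1$. In $d=2$, \cite{BDN} covers $\beta<\frac32$, and \cite{Rei} covers all $\beta$ under a stability condition.

We use the first quantised formulation of \cite{MPP}. Let $p=|\varphi_t\rangle\langle\varphi_t|$, $q=1-p$ and
\[
Z(x,y)=w(x-y)-V^\varphi(x)-V^\varphi(y)+2\mu^\varphi .
\]
Then $H=\widetilde H+\mathcal C+\mathcal Q$ (see \cite[Section 2.2]{BPPS}), where
\begin{gather*}
\widetilde H=\sum_jh_j+g^2\sum_{i<j}\big(p_iq_jw_{ij}q_ip_j+p_ip_jw_{ij}q_iq_j+\hc\big),\\
\mathcal C=g^2\sum_{i\ne j}\big(q_iq_jZ_{ij}p_iq_j+\hc\big),\qquad
\mathcal Q=g^2\sum_{i<j}q_iq_jZ_{ij}q_iq_j .
\end{gather*}

\subsection{Higher orders}

For $z\in\mathbb C$, let $U_z(t,t')$ be the propagator of $H_z=\widetilde H+z\mathcal C+z^2\mathcal Q$. It is entire in $z$ because
\begin{equation}\label{trivial}
\|\mathcal C\|+\|\mathcal Q\|\ls N^{1+d\beta}.
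\end{equation}
Write $U_z(t,0)=\sum_jz^jT_j(t)$. The approximations of \cite{BPPS} are
\[
\psia(t)=\sum_{j=0}^{a-1}T_j(t)\psi_0 .
\]
In other words, one iterates Duhamel's formula around $U_0$, gives $\mathcal C$ weight one and $\mathcal Q$ weight two, and keeps the terms of total weight less than $a$.

For $\beta=0$, expansions to all orders go back to Ginibre and Velo \cite{GV80}. Paul and Pulvirenti \cite{PP} expanded the reduced densities. An expansion of $\psi(t)$ with $N$-independent coefficients was given in \cite{BPePS}. For $\beta>0$, we know of no published result at arbitrary order that goes beyond \eqref{old}.

\section{Main results}

\subsection{Assumptions}

Fix $T>0$.
\begin{itemize}
\item[A1] \emph{Interaction.} The function $v:\R^d\to\R$ is bounded, radial and compactly supported.
\item[A2] \emph{External potential and condensate.} The real function $\Vext$ is bounded on $[0,T]\times\R^d$ and continuous in $t$. The solution of \eqref{hartree} with normalised datum $\varphi_0$ is bounded in $H^{\lfloor d/2\rfloor+1}(\R^d)$, uniformly in $N$ and $t\in[0,T]$. If $d\ge5$, then moreover $\varphi_0\in H^{d+3}$ and $\Vext\in L^\infty([0,T];W^{d+3,\infty})$.
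\item[A3] \emph{Initial state.} The vector $\psi_0\in L^2_{\rm sym}(\R^{dN})$ is normalised. For given $\gamma\in(0,1]$ and $A\in\mathbb N$, the number of excitations $\cN_{\varphi_0}=\sum_jq_j(0)$ satisfies
\[
\lr{\psi_0,(\cN_{\varphi_0}+1)^A\psi_0}\ls N^{(1-\gamma)A}.
\]
\end{itemize}
For $d\le4$, this is the setting of \cite{BPPS} on a time interval where the Sobolev norm of $\varphi_t$ stays bounded. For $d\ge5$, the last condition in A2 is additional. It implies that $\varphi_t$ is bounded in $H^{d+3}$, by Grönwall's lemma and the estimate $\|V^\varphi\varphi\|_{H^m}\ls\|\varphi\|_\infty^2\|\varphi\|_{H^m}$.

\subsection{Control of the interaction between excitations}

Let $\cF$ be the bosonic Fock space over $\mathfrak h=L^2(\R^d)$, with vacuum $\Omega$ and number operator $\cN$. We identify operators with their kernels. Put
\[
\widetilde K_1=\varphi(x)w(x-y)\overline{\varphi(y)},\quad \widetilde K_2=\varphi(x)w(x-y)\varphi(y),\quad K_1=q\widetilde K_1q,\quad K_2=(q\otimes q)\widetilde K_2 .
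\]
Let $\bU(t)$, with $\bU(0)=1$, be the unitary evolution generated by the Bogoliubov Hamiltonian \cite{GV79,LNS}
\[
\mathbb H=d\Gamma(h+K_1)+\tfrac12\iint\big(K_2(x,y)a_x^*a_y^*+\hc\big).
\]
The fields $A_x(t)=\bU(t)^*a_x\bU(t)$ solve
\begin{equation}\label{heis}
i\partial_tA=(h+K_1)A+K_2A^*.
\end{equation}
It follows that $\bU(t)^*a(\varphi_t)\bU(t)=a(\varphi_0)=:b$. We factor $\cF=\ell^2(\mathbb N_0)\otimes\cF_\perp$, where the first factor carries the mode $b$ and $\cF_\perp$ is the Fock space over $\{\varphi_0\}^\perp$. As quadratic forms on $\cF_\perp\subset\cF$, define
\begin{align*}
\K_1&=\iint\widetilde K_1A_x^*A_y,&
\K_2&=\tfrac12\iint\widetilde K_2A_x^*A_y^*,\\
\K_3&=\iint\big(w-V^\varphi(x)\big)\varphi(x)A_x^*A_y^*A_y,&
\K_4&=\tfrac12\iint ZA_x^*A_y^*A_yA_x .
\end{align*}
The corresponding operators are obtained by replacing $A_x$ with $A_x-\varphi_t(x)b$. They commute with $b$ and $b^*$, and they change $\cN$ by at most four.

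The short-range pair correlations are described by
\[
k_t(x,y)=-\omega(x-y)\varphi_t(x)\varphi_t(y),\qquad \omega=(1-2\Delta)^{-1}w .
\]
They produce a linear term in $\K_3$ and a scalar term in $\K_4$, namely
\[
\bL=\iint w\,\varphi(x)\overline{k(x,y)}A_y,\qquad E=\tfrac12\iint w|k|^2 .
\]
Let $\cF_\perp^{\le M}$ be the subspace where $\cN\le M$. For $\tau\in(0,T]$ and a family of operators $B(t)$, set
\[
\tn B=\sup\Big\{\Big|\int_0^\tau\theta(t)\lr{\Phi,B(t)\Psi}\,dt\Big| :\ \|\theta\|_\infty\le1,\ \ \Phi,\Psi\in\cF_\perp^{\le M}\text{ normalised}\Big\}.
\]
Note that $\tn{B^*}=\tn B$.

\begin{prop}\label{prop}
Assume A1 and A2. Let $M\ge1$ and $R=M^3\nu+M^2\kappa+M\kappa\nu$. Then, uniformly in $M$ and $\tau$,
\begin{align*}
\tn{\K_1}&\la R^{\frac12},& \tn{\K_3-\bL}&\la R^{\frac12},& \tn{\K_4-E}&\la R+(R\tau)^{\frac12}\kappa,\\
\tn{\K_2}&\la R^{\frac12}+\tau\kappa,& \tn{\bL}&\la \tau M^{\frac12}\kappa,& |E(t)|&\la\kappa^2 .
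\end{align*}
\end{prop}

Since $R\ls M^3\nu+M\kappa^2$, we obtain in particular
\begin{equation}\label{cor}
g\tn{\K_j}\la\ee_M\quad(j=1,2,3),\qquad g^2\tn{\K_4}\la\ee_M^2 .
\end{equation}
The proposition is proved in Section~\ref{sec:prop}.

\subsection{Accuracy of the higher order corrections}

\begin{thm}\label{thm:upper}
Let $d\ge1$, $\beta\ge0$ and $a\in\mathbb N$, and assume A1 and A2.
\begin{enumerate}
\item[(a)] Fix $c>0$. If $M\ge1$ satisfies $\ee_M\le N^{-c}$ and $\psi_0=\mathbf 1(\cN_{\varphi_0}\le M)\psi_0$ is normalised, then
\[
\sup_{t\le T}\|\psi(t)-\psia(t)\|\la\ee_M^a .
\]
\item[(b)] Let $\delta=\delta(\beta,\gamma)>0$ and assume A3 with $A\ge(18+12d\beta)a/\delta$. Then, for every $\epsilon>0$,
\[
\sup_{t\le T}\|\psi(t)-\psia(t)\|^2\le C_{a,\epsilon}\,N^{-a\delta+\epsilon}.
\]
If $\delta_0>0$, it is enough to assume $A\ge6a$, as in \cite{BPPS}.
\end{enumerate}
\end{thm}

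Both terms in $\ee_M$ come from the cubic interaction. The term $M^3\nu$ is the squared phase accumulated by $M$ coherent excitations. For $d\ge5$, this phase is largest when they concentrate on the scale $N^{-\beta}$. The term $M\kappa^2$ comes from $\bL$, that is, from the effect of the pair correlations on the mean field. Neither term can be removed.

\begin{thm}\label{thm:lower}
Let $d\ge1$, $\beta\ge0$ and $\Vext=0$, and let $v\ge0$ satisfy A1 and $\int v>0$. There are $\varphi_0\in C_c^\infty(\R^d)$ and $T>0$, satisfying A2, such that the following holds for all $a\in\mathbb N$ and $\gamma\in(0,1]$.
\begin{enumerate}
\item[(a)] If $\delta>0$, there are initial data satisfying A3 for every $A$ such that, for large $N$,
\[
\sup_{t\le T}\|\psi(t)-\psia(t)\|^2\gtrsim N^{-a\delta}.
\]
\item[(b)] If $\delta\le0$ and $\big((d-2)_++(d-4)_+\big)\beta<1$, then for every $\epsilon>0$ there are such data for which the left side is $\gtrsim N^{-\epsilon}$.
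\end{enumerate}
\end{thm}

The restriction on $\beta$ in (b) is void for $d\le2$ and reads $\beta<1$ for $d=3$. Under this restriction, the expansion has a power-law error for all admissible data if and only if $\delta>0$. We make no claim for larger $\beta$. We also do not determine whether the factor $N^\epsilon$ can be dropped, or how the constants grow with $T$.

\section{Proofs}

For fixed $N$, all generators below differ from the kinetic energy by operators bounded by powers of $\cN+1$. Evolution equations are understood in integral form in the interaction picture of the kinetic energy. On $\cF$ they are applied only to vectors for which all moments of $\cN$ are finite, a property that $\bU(t)$ preserves.

\subsection{Preliminaries}

Let $F_t$, $t\in[0,T]$, be a function on $\R^n$ with values in a Hilbert space, and let $|F_t|$ be its pointwise norm. We call $F$ a \emph{wave of size at most $S$} if, for one choice of sign,
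\[
\|F_0\|_2+\int_0^T\|(i\partial_t\pm\Delta)F_t\|_2\,dt\le S .
\]
Then $\|F_t\|_2\le S$. Estimates like the next one go back to \cite{IO} in $N$-body theory, and Strichartz estimates were applied to the present problem in \cite{Kuz}.

\begin{lem}\label{lem:str}
Let $F$ be a wave of size at most one.
\begin{enumerate}
\item[(a)] If $n=d$, then $\int_0^T\big\||w|*|F_t|^2\big\|_\infty dt\la\kappa$. If also $d\le4$, then $\|F\|_{L^3([0,T]\times\R^d)}\ls1$.
\item[(b)] If $n=2d$ and $m>\max\{1,\frac d2\}$, then $\int_0^T\!\iint|f_t(x-y)||F_t|^2\ls\sup_t\|f_t\|_m$ for every $f$. In particular, $\int_0^T\!\iint|w||F_t|^2\la\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m>\max\{1,\frac d2\}$, the Strichartz estimate \cite{KT} states that $e^{\pm it\Delta}$ maps $L^2(\R^d)$ to $L^{4m/d}_tL_x^{2m'}$. It extends to Hilbert space valued functions by Minkowski's inequality, and to waves by Duhamel's formula. Now use Hölder's inequality, $4m/d>2$ and $\|w\|_m\ls\lambda^{d-d/m}$, with $m$ close to $\max\{1,\frac d2\}$. For the $L^3$ bound take $m=3$. In (b), regard $F$ as a function of $x-y$ with values in the $L^2$ space of $x+y$.
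\end{proof}

By \eqref{heis}, we have $A_x=\alpha_x+\eta_x^*$ with $\alpha_x=\int\cc(x,y)a_y\,dy$ and $\eta_x^*=\int\cs(x,y)a_y^*\,dy$, where
\begin{equation}\label{cs}
(i\partial_t+\Delta)\cc=\mathcal V\cc+K_2\bar\cs,\qquad (i\partial_t+\Delta)\cs=\mathcal V\cs+K_2\bar\cc,\qquad \cc_0=1,\quad\cs_0=0 .
\end{equation}
Here $\mathcal V=h+\Delta+K_1$, and bars denote complex conjugation of kernels. The commutation relations give $\cc\cc^*=1+\cs\cs^*$ and
\[
\sigma(x,y):=[\alpha_x,\eta_y^*]=(\cs\cc^{\mathsf T})(x,y).
\]
Since $\|w\|_1+\|\varphi\|_\infty\ls1$, the operators $\mathcal V$ and $K_2$ are uniformly bounded, and hence so are $\cc$ and $\cs$. By \eqref{cs}, each of $\cc$, $\cs$, $\cc\otimes\cc$ and their conjugates maps a fixed normalised function, possibly vector valued, to a wave of size $\ls1$. Put $\rho_t(x)=\|\cs_t(x,\cdot)\|_2^2$.

\begin{lem}\label{lem:pair}
Under A1 and A2 the following estimates hold.
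\begin{enumerate}
\item[(a)] $\|\omega\|_\infty\la\kappa$ and $\|\omega\|_2^2\la\nu$.
\item[(b)] $\|\rho_t\|_1\la\nu$ and $\int_0^T\||w|*\rho_t\|_\infty dt\la\kappa$.
\item[(c)] For waves $F,G$ on $\R^d$ of size at most one and any choice of $x_1,x_2,x_3\in\{x,y\}$,
\[
\int_0^T\!\!\iint|w|\,\rho(x_1)^{\frac12}|F(x_2)||G(x_3)|\la\nu^{\frac12}.
\]
\item[(d)] $\int_0^T\!\iint(1+|w|)|\sigma-k|^2\la\kappa\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel of $(1-2\Delta)^{-1}$ lies in $L^{m'}$ for $m>\max\{1,\frac d2\}$, so $\|\omega\|_\infty\la\kappa$. Let $n(\xi)=i\xi\widehat\omega(\xi)$. Then
\[
|\widehat\omega(\xi)|+|\nabla n(\xi)|\ls\Upsilon(\xi):=\lr\xi^{-2}|\widehat v(\xi/\lambda)|+\lambda^{-1}\lr\xi^{-1}|(\nabla\widehat v)(\xi/\lambda)| .
\]
For $|\xi|\le\lambda$ we have $\Upsilon\ls\lr\xi^{-2}$, and the remaining region contributes $\ls\lambda^{d-4}$ to $\|\Upsilon\|_2^2$. Hence $\|\Upsilon\|_2^2\la\nu$. This proves (a), and also $\||x|\nabla\omega\|_2^2\la\nu$.

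Let $f=(i\partial_t+\Delta)\varphi=(\Vext+V^\varphi-\mu^\varphi)\varphi$. Since $-2\Delta\omega=w-\omega$, the kernel $\Xi=(i\partial_t+\Delta_x+\Delta_y)k-K_2$ equals
\begin{equation}\label{Xi}
\begin{split}
\Xi={}&(\widetilde K_2-K_2)+k-\omega(x-y)\big(f(x)\varphi(y)+\varphi(x)f(y)\big)\\
&-2\nabla\omega(x-y)\cdot\big(\nabla\varphi(x)\varphi(y)-\varphi(x)\nabla\varphi(y)\big),
\end{split}
\end{equation}
where $\widetilde K_2-K_2=\varphi\otimes V^\varphi\varphi+V^\varphi\varphi\otimes\varphi-2\mu^\varphi\varphi\otimes\varphi$. The first line of \eqref{Xi} has $L^2$ norm $\la\nu^{1/2}$. So does the second. For $d=1$ this follows from $\|\omega'\|_2\ls1$. For $d\ge2$ it follows from
\[
\|\nabla\varphi(\cdot+z)\varphi-\varphi(\cdot+z)\nabla\varphi\|_2\ls|z|\big(\|\nabla^2\varphi\|_2\|\varphi\|_\infty+\|\nabla\varphi\|_4^2\big)\ls|z|,
\]
where we used the Gagliardo--Nirenberg inequality. The remainder $\rr=\cs-k\bar\cc$ solves
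\begin{equation}\label{r}
(i\partial_t+\Delta)\rr=\mathcal V\rr+(\mathcal Vk-\Xi)\bar\cc+k\,\overline{(i\partial_t+\Delta)\cc},\qquad\rr_0=-k_0 .
\end{equation}
By Grönwall's lemma in the Hilbert--Schmidt norm, $x\mapsto\rr(x,\cdot)$ is a wave of size $\la\nu^{1/2}$. Moreover,
\[
\rho(x)^{\frac12}\la\nu^{\frac12}|\varphi(x)|+\|\rr(x,\cdot)\|_2 .
\]
This gives $\|\rho\|_1\la\nu$ in every dimension. If $d\le4$, then $\nu=1$, and (b) and (c) follow from Lemma~\ref{lem:str}(a) and Hölder's inequality at fixed $x-y$.

For $d\ge5$ we show that $\|\rho\|_\infty\la\nu$, which implies (b) and (c). Let $\frac d2<m\le\frac{d+1}2$. As $v$ is radial, bounded and compactly supported, the decay of the Fourier transform of the sphere gives $|\widehat v|+|\nabla\widehat v|\ls\lr\xi^{-(d-1)/2}$. Therefore $\lr\xi^m\Upsilon\ls\lambda^{m-2}$. It follows that $k$ and the first line of \eqref{Xi} map $L^2$ to $H^m$ with norm $\ls\lambda^{m-2}$. With $P=-i\nabla$, the second line is a constant multiple of the operator
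\[
\int\!\!\int\widehat\varphi(\xi)\widehat\varphi(\xi')\,e^{i(\xi+\xi')\cdot x}\,\xi\cdot\big(n(P+\xi')-n(P+\xi)\big)\,d\xi\,d\xi' .
\]
By the mean value theorem, its norm from $L^2$ to $H^m$ is $\ls\lambda^{m-2}\|\lr\xi^{m+2}\widehat\varphi\|_1^2\ls\lambda^{m-2}$. Since $\mathcal V$ is bounded on $H^m$, equation \eqref{r} yields $\|\cs\|_{L^2\to H^m}\ls\lambda^{m-2}$. By Sobolev embedding, $\|\rho\|_\infty\ls\lambda^{2m-4}$. Now take $m$ close to $\frac d2$.

For (d), write $\sigma-k=k\bar\cs\cs^{\mathsf T}+\rr\cc^{\mathsf T}$. The first kernel is pointwise $\la\nu^{1/2}|\varphi(x)|\rho(y)^{1/2}$ and contributes $\la\nu^2$. The second is a wave on $\R^{2d}$ of size $\la\nu^{1/2}$, so Lemma~\ref{lem:str}(b) applies.
\end{proof}

The next lemma concerns a particle which leaves the condensate in one collision and returns to it in another. The dispersive estimate alone would give the bound $\kappa$ in place of $\nu$.

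\begin{lem}\label{lem:two}
Let $\Gamma_{t,t'}$ be the multiplication operator on $L^2(\R^{2d})$ given by
\[
\Gamma_{t,t'}(x,y)=\big\langle\varphi_tw(\cdot-x),\,e^{i(t-t')\Delta}\varphi_{t'}w(\cdot-y)\big\rangle .
\]
For normalised $F,G\in L^2(\R^{2d})$,
\[
\int_0^T\!\!\int_0^T\big|\big\langle e^{it\Delta_x+it'\Delta_y}F,\ \Gamma_{t,t'}e^{it\Delta_x+it'\Delta_y}G\big\rangle\big|\,dt\,dt'\la\nu .
\]
\end{lem}

\begin{proof}
We may assume that $F$ and $G$ are Schwartz functions. Fix the lag $\ell=t-t'$ and absorb $e^{i\ell\Delta_x}$ into $F$ and $G$. Writing $F_t=e^{it(\Delta_x+\Delta_y)}F$, and likewise $G_t$, we have to bound
\[
I(\ell)=\int|\lr{F_t,\Gamma_{t+\ell,t}G_t}|\,dt
\]
uniformly in $F,G$, and integrate over $|\ell|\le T$. For $d\le2$ it suffices to use $|\Gamma_{t+\ell,t}|\ls\min\{\lambda^d,|\ell|^{-d/2}\}$. From now on let $d\ge3$.

\emph{Short lags.} Expand both factors $\varphi$ into plane waves, noting that $\|\widehat\varphi_t\|_1\ls1$. For two plane waves, the modulus of the scalar product defining $\Gamma$ depends only on $x-y$. Its $L^\infty$ norm is at most $\|w\|_2^2\ls\lambda^d$, and its $L^2$ norm is at most $\|w\|_1\|w\|_2\ls\lambda^{d/2}$. Hence $|\Gamma_{t+\ell,t}|\le f_t(x-y)$ with $\|f_t\|_m\ls\lambda^{d-d/m}$ for $m\ge2$. Apply Lemma~\ref{lem:str}(b), with $m=2$ if $d=3$ and with $m$ slightly larger than $\frac d2$ otherwise. This gives $I(\ell)\la\lambda^2\nu$, so the lags $|\ell|\le\lambda^{-2}$ contribute $\la\nu$.

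\emph{Long lags.} Let $0<2s<\min\{1,\frac{d-2}2\}$. By A2, $\|\lr\xi^{2s}\widehat\varphi_t\|_1\ls1$. We claim that
\begin{equation}\label{long}
I(\ell)\ls|\ell|^{2s-\frac d2}.
\end{equation}
Integrating over $\lambda^{-2}\le|\ell|\le T$ and taking $2s$ close to its upper limit then proves the lemma.

Insert the kernel of $e^{i\ell\Delta}$ into $\Gamma$. The two factors $w$ only average over translations of $F$ and $G$, with finite total mass. Thus it suffices to prove
\begin{equation}\label{long2}
\int\big|\big\langle F_t,\ \overline{\varphi_{t+\ell}(x)}\varphi_t(y)e^{i|x-y|^2/4\ell}G_t\big\rangle\big|\,dt\ls|\ell|^{2s}.
\end{equation}
We use the coordinates $r=x-y$ and $x+y$, and put $P=-i\nabla_r$. Expand $\overline{\varphi_{t+\ell}(x)}\varphi_t(y)$ into plane waves. Each plane wave is a product of some $e^{i\xi\cdot r}$ and a unitary operator in the variable $x+y$. The latter commutes with all operators in the following argument.

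Let $\mathsf C=e^{i|r|^2/4\ell+i\xi\cdot r}$ and $P_\pm=P\pm(\frac r{2\ell}+\xi)$. Since $\mathsf C^*P\mathsf C=P_+$ and $\mathsf CP\mathsf C^*=P_-$, we have the identity
\begin{equation}\label{chirp}
\mathsf C=\lr P^s\lr{P_-}^{-s}\ \mathsf C\ \lr P^s\lr{P_+}^{-s}.
\end{equation}
Furthermore,
\[
\lr{P_\pm}^{-s}=e^{\pm i\ell P^2}\varpi\,e^{\mp i\ell P^2},\qquad \varpi(r)=\big\langle\tfrac r{2\ell}+\xi\big\rangle^{-s}\ls\lr\xi^s|\ell|^s|r|^{-s}.
\]
We verify below that, uniformly in $\ell$ and $\xi$,
\begin{equation}\label{aux}
\|\lr P^s\varpi f\|\ls\|\varpi\lr P^sf\|,\qquad\int_0^T\big\||r|^{-s}\lr P^se^{-2itP^2}f\big\|^2dt\ls\|f\|^2 .
\end{equation}
The first inequality and \eqref{chirp} give
\[
|\lr{F_t,\mathsf CG_t}|\ls\lr\xi^{2s}|\ell|^{2s}\,\big\||r|^{-s}\lr P^se^{i\ell P^2}F_t\big\|\,\big\||r|^{-s}\lr P^se^{-i\ell P^2}G_t\big\| .
\]
Integrate over the plane waves at fixed $t$, and then over $t$ using the second inequality. This proves \eqref{long2}.

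It remains to show \eqref{aux}. We use that Mikhlin's multiplier theorem and the Littlewood--Paley inequalities hold in $L^2$ with a Muckenhoupt $A_2$ weight \cite{Kurtz}. Both $|r|^{-2s}$ and $\varpi^2$ are such weights. The $A_2$ constant of $\varpi^2$ is independent of $\ell$ and $\xi$, by dilation and translation invariance.

From $|\nabla\varpi|\le s\varpi/|r+2\ell\xi|$ and Hardy's inequality we get
\[
\|\nabla(\varpi f)\|\le\|\varpi\nabla f\|+\tfrac{2s}{d-2}\|\nabla(\varpi f)\|,
\]
and so $\|\lr P\varpi f\|\ls\|\varpi f\|+\|\varpi\nabla f\|$. By the multiplier theorem, $\lr P^z\varpi\lr P^{-z}\varpi^{-1}$ is therefore bounded on the lines $\operatorname{Re}z=0$ and $\operatorname{Re}z=1$, with polynomial growth in $\operatorname{Im}z$. Complex interpolation gives the first inequality.

For the second, decompose $f$ into pieces $f_K$ with $\lr P\sim K\in\{1,2,4,\dots\}$. For all $D>0$,
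\[
\int_0^T\!\!\int_{|r|\le D}|e^{-2itP^2}f_K|^2\,dr\,dt\ls\min\{1,D/K\}\|f_K\|^2 .
\]
This combines unitarity with the local smoothing estimate \cite{KPV}, or with Bernstein's inequality if $K=1$. Since $0<2s<1$, the sum of $(K/D)^{2s}\min\{1,D/K\}$ over $D\in2^{\mathbb Z}$ is bounded. This proves the inequality for each $f_K$, and the weighted Littlewood--Paley inequality sums the pieces.
\end{proof}

The last lemma passes from single integrals to time-ordered ones. It is a variant of the Rademacher--Menshov and Christ--Kiselev \cite{CK} arguments.

\begin{lem}\label{lem:dyson}
Let $B_1(t),\dots,B_n(t)$ be strongly measurable families of operators on a Hilbert space. Suppose that $\|B_j(t)\|\le K\epsilon_j$, and that $\|\int_0^\tau\theta B_j\,dt\|\le\epsilon_j$ whenever $\|\theta\|_\infty\le1$. Then, for $t\le\tau$,
\[
\Big\|\int_{0<t_1<\dots<t_n<t}B_n(t_n)\cdots B_1(t_1)\Big\|\le C_n\log^{n-1}(2+K\tau)\,\epsilon_1\cdots\epsilon_n .
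\]
\end{lem}

\begin{proof}
Normalise $\epsilon_j=1$, and let $J$ be the least integer with $2^J\ge(2+K\tau)^2$. Let $D_{i,j}(I)$ be the time-ordered integral of $B_j\cdots B_i$ over an interval $I$. Let $\mathcal D_m$ be the partition of $[0,t]$ into $2^m$ equal intervals. We show by induction on $n$ that
\[
\Big\|\sum_{I\in\mathcal D_m}\theta_ID_{1,n}(I)\Big\|\le C_nJ^{n-1}\qquad\text{for }0\le m\le J,\ |\theta_I|\le1 .
\]
For $n=1$ this is the hypothesis. Let $n\ge2$. If $I^-$ and $I^+$ are the left and right halves of $I$, then
\[
D_{1,n}(I)=D_{1,n}(I^-)+D_{1,n}(I^+)+\sum_{j=1}^{n-1}D_{j+1,n}(I^+)D_{1,j}(I^-).
\]
Iterate down to level $J$, where the unsplit terms contribute at most $2^J(K\tau2^{-J})^n\le1$. There remain at most $(n-1)J$ sums of cross terms. With independent random signs $\varepsilon_I$, each has the form
\[
\sum_I\theta_ID_{j+1,n}(I^+)D_{1,j}(I^-)=\mathbb E\Big[\Big(\sum_I\varepsilon_I\theta_ID_{j+1,n}(I^+)\Big)\Big(\sum_I\varepsilon_ID_{1,j}(I^-)\Big)\Big].
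\]
By the induction hypothesis, its norm is at most $C_{n-j}C_jJ^{n-2}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop}}\label{sec:prop}

Fix normalised $\Phi,\Psi\in\cF_\perp^{\le M}$ and a function $\theta$ supported in $[0,\tau]$ with $|\theta|\le1$. The functions $x\mapsto\alpha_x\Psi$ and $x\mapsto\eta_x\Psi$ are waves of size $\ls M^{1/2}$, and $\alpha_x\alpha_y\Psi$ is a wave of size $\ls M$. On vectors with at most $M+4$ particles, $\eta_x$ and $\eta_x^*$ have norm $\ls M^{1/2}\rho(x)^{1/2}$. On the same vectors, $\int fA$ and $\int fA^*$ have norm $\ls M^{1/2}\|f\|_2$. Together with Lemma~\ref{lem:pair}(a), this gives the bounds on $\bL$ and $E$.

\medskip\noindent\emph{Step 1: the quadratic and quartic terms.}
From $\|\eta_x^*\Psi\|^2=\|\eta_x\Psi\|^2+\rho(x)$ we get
\begin{equation}\label{number}
\int\|A_x\Psi\|^2dx\la M+\nu\ls R^{\frac12},
\end{equation}
which bounds $\K_1$. Next, $A_xA_y=\alpha_x\alpha_y+\eta_y^*\alpha_x+\eta_x^*A_y+\sigma(x,y)$. Lemma~\ref{lem:str}(b), Lemma~\ref{lem:pair}(b),(d) and \eqref{number} imply
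\begin{equation}\label{pairs}
\int_0^T\!\!\iint(1+|w|)\,\|(A_xA_y-k(x,y))\Psi\|^2\la M^2\kappa+M\kappa(M+\nu)+\kappa\nu\ls R .
\end{equation}
We also have $|Z-w|\ls1$ and
\[
\iint|k|^2\la\nu,\qquad\iint|w||k|^2\la\kappa^2,\qquad\iint|\widetilde K_2||k|\la\kappa .
\]
The bounds on $\K_2$ and $\K_4-E$ now follow from \eqref{pairs} and the Cauchy--Schwarz inequality. Using $\|w\|_\infty\ls\lambda^d$ in place of the time integration, we also obtain the crude bound
\begin{equation}\label{crude}
\|\K_j(t)\Psi\|+\|\K_j(t)^*\Psi\|\ls N^{C_0}M^2\qquad(1\le j\le4),
\end{equation}
where $C_0$ depends only on $d$ and $\beta$.

\medskip\noindent\emph{Step 2: normal ordering of the cubic term.}
By \eqref{number}, the part of $\K_3$ containing $V^\varphi$ contributes $\la M^{1/2}(M+\nu)\ls R^{1/2}$. In the other part we use Wick's theorem,
\[
A_x^*A_y^*A_y=\ {:}A_x^*A_y^*A_y{:}\ +\overline{\sigma(x,y)}A_y+[\eta_x,\eta_y^*]A_y^*+\rho(y)A_x^*,
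\]
where $|[\eta_x,\eta_y^*]|^2\le\rho(x)\rho(y)$. After subtracting $\bL$, the three contractions give fields smeared with functions $f$ that satisfy
\[
\|f\|_2^2\ls\iint|w||\sigma-k|^2+\||w|*\rho\|_\infty\|\rho\|_1 .
\]
By Lemma~\ref{lem:pair}, they contribute $\la(M\kappa\nu)^{1/2}$.

The normal ordered product consists of eight monomials. Five of them are
\[
\alpha_x^*\eta_y\alpha_y,\qquad\alpha_x^*\eta_y^*\eta_y,\qquad\alpha_y^*\eta_x\alpha_y,\qquad\alpha_y^*\eta_y^*\eta_x,\qquad\eta_y^*\eta_x\eta_y .
\]
In each, let the outer factors act on $\Phi$ and $\Psi$ and bound the middle factor in norm. By Lemma~\ref{lem:pair}(c), they contribute $\la M^{3/2}\nu^{1/2}$. The remaining monomials are $\alpha_x^*\alpha_y^*\eta_y^*$, $\eta_x\eta_y\alpha_y$ and $\alpha_x^*\alpha_y^*\alpha_y$.

\medskip\noindent\emph{Step 3: three creation or three annihilation operators.}
For $f\in\mathfrak h^{\otimes3}$, let $\|f\|_{(j)}$ be the norm of $f$ as an operator from the $j$-th tensor factor to the other two. Write $f=\sum_ie_i\otimes f_i$ with an orthonormal basis $(e_i)$, and put $G_i^*=\iint f_i\,a_x^*a_y^*$. The operator $X=\sum_ia^*(e_i)G_i^*$ creates three particles in the state $f$. It satisfies
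\begin{equation}\label{three}
|\lr{\Phi,X\Psi}|^2\le M\sum_i\|G_i^*\Psi\|^2\ls M^3\|f\|_{(1)}^2+M^2\big(\|f\|_{(2)}^2+\|f\|_{(3)}^2\big)+M\|f\|_2^2 .
\end{equation}
The three terms on the right bound the parts of $\sum_iG_iG_i^*$ with zero, one and two contractions.

For $X=\int\theta\iint w\,\varphi(x)\alpha_x^*\alpha_y^*\eta_y^*$, the integral of $f$ against a normalised $\Theta\in\mathfrak h^{\otimes3}$ is
\[
\int\theta\iint w\,\varphi(x)\big[(\bar\cc\otimes\bar\cc\otimes\cs)\Theta\big](x,y,y).
\]
The Cauchy--Schwarz inequality in the third variable bounds the bracket by
\[
\rho(y)^{\frac12}\,\big\|\big[(\bar\cc\otimes\bar\cc\otimes1)\Theta\big](x,y,\cdot)\big\|_2 .
\]
Thus $\|f\|_2^2\la\kappa\nu$ by Lemma~\ref{lem:str}(b). If the first or the second variable of $\Theta$ factors off, the last norm is a product $|F(x)||G(y)|$ for two waves $F,G$. Hence $\|f\|_{(1)}^2+\|f\|_{(2)}^2\la\nu$ by Lemma~\ref{lem:pair}(c). If $\Theta=\Theta'\otimes\phi$, the bracket is a wave on $\R^{2d}$ times $(\cs\phi)(y)$, so $\|f\|_{(3)}^2\la\kappa$.

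For the adjoint of $\eta_x\eta_y\alpha_y$, the bracket becomes $[(\cs\otimes\cs\otimes\bar\cc)\Theta](x,y,y)$. Whichever variable factors off, one of the other two carries an $\cs$, which we estimate by $\rho^{1/2}$. Hence $\|f\|_{(j)}^2\la\nu$ for all $j$. Estimating both factors $\cs$ in this way gives $\|f\|_2^2\ls\int_0^T\!\iint|w|\rho(x)\rho(y)\la\kappa\nu$. In both cases, \eqref{three} is $\la R$.

\medskip\noindent\emph{Step 4: the monomial $\alpha_x^*\alpha_y^*\alpha_y$.}
By \eqref{cs}, $\cc_t=e^{it\Delta}\big(1+\int_0^tJ(t')\,dt'\big)$ with $\|J(t')\|\ls1$. Insert this into each of the three factors, and absorb the restrictions $t\ge t'$ into $\theta$. It then suffices to treat the case where $\cc_t$ is replaced in the $j$-th factor by $e^{it\Delta}J_j$, with a time-independent contraction $J_j$. The resulting operator is
\[
X=\sum_ia^*(J_1^*e_i)\,d\Gamma(J_2^*S_iJ_3),\qquad S_i=\int\theta(t)\,e^{-it\Delta}m_{i,t}\,e^{it\Delta}\,dt,
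\]
where $m_{i,t}$ is multiplication by $y\mapsto\lr{e^{it\Delta}e_i,\varphi_tw(\cdot-y)}$. We apply the Cauchy--Schwarz inequality in $i$ and expand the square into one-body and two-body terms:
\[
|\lr{\Phi,X\Psi}|^2\le M\sum_i\|d\Gamma(J_2^*S_iJ_3)\Psi\|^2\le M^2\Big\|\sum_iS_i^*S_i\Big\|+M^3\Big\|\sum_iS_i^*\otimes S_i\Big\| .
\]
By the dual of Lemma~\ref{lem:str}(b),
\[
\sum_i\|S_i\phi\|^2=\Big\|\int\theta(t)\,e^{-it(\Delta_x+\Delta_y)}\big[w(x-y)\varphi_t(x)(e^{it\Delta}\phi)(y)\big]dt\Big\|^2\la\kappa\|\phi\|^2 .
\]
By Parseval's identity, $\sum_i\overline{m_{i,t}(x)}m_{i,t'}(y)=\Gamma_{t,t'}(x,y)$. Lemma~\ref{lem:two} therefore gives $\|\sum_iS_i^*\otimes S_i\|\la\nu$. We conclude that $|\lr{\Phi,X\Psi}|^2\la M^2\kappa+M^3\nu\le R$. \qed

\subsection{Proof of Theorem~\ref{thm:upper}}

\noindent\emph{Step 1: embedding into Fock space.}
As in \cite{RS,CLS}, we write $N$-body vectors as projections of Weyl-shifted vectors. Let
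\[
W=e^{(b^*-b)/g},\qquad\cI(t)=\mathbf 1(\cN=N)\,\bU(t)W,\qquad\fb=gW^*bW=1+gb .
\]
Extend $H_z$ to $\cF$ by second quantisation, keeping $g$ fixed. The formulas for $\widetilde H$, $\mathcal C$ and $\mathcal Q$ give
\[
\bU^*(H_z-\mathbb H)\bU=(g^2b^*b-1)\K_1+\big((g^2b^2-1)\K_2+\hc\big)+zg^2(b\K_3+\hc)+z^2g^2\K_4 .
\]
Since $H_z$ commutes with $\cN$, we obtain
\begin{equation}\label{intertwine}
(i\partial_t-H_z)\,\cI(t)=\cI(t)\,\big(i\partial_t-B_0-zB_1-z^2B_2\big),
\end{equation}
where
\[
B_0=(\fb^*\fb-1)\K_1+\big((\fb^2-1)\K_2+\hc\big),\qquad B_1=g(\fb\K_3+\hc),\qquad B_2=g^2\K_4 .
\]

Let $|j\rangle$ be the state with $j$ quanta in the mode $b$. For $\Psi\in\cF_\perp$,
\[
\|\cI(t)\,|j\rangle\otimes\Psi\|^2=\sum_{n\le N}|\langle N-n|W|j\rangle|^2\,\|\mathbf 1(\cN=n)\bU(t)\Psi\|^2 .
\]
The numbers $|\langle m|W|j\rangle|^2$ are the Fourier coefficients of $\vartheta\mapsto\langle j|W^*e^{i\vartheta b^*b}W|j\rangle$. This function has modulus $e^{-x/2}|L_j(x)|$, where $x=(N-1)|e^{i\vartheta}-1|^2$ and $L_j$ is the Laguerre polynomial. Its $L^1$ norm is at most $C_jN^{-1/2}$, so
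\begin{equation}\label{Iup}
\|\cI(t)\,|j\rangle\otimes\Psi\|\le C_jN^{-\frac14}\|\Psi\| .
\end{equation}
By Stirling's formula, $\langle N-n|W|0\rangle\asymp N^{-1/4}$ for $0\le n\le\sqrt N$. Hence every normalised $\psi_0$ with at most $M\le\sqrt N$ excitations can be written as
\[
\psi_0=\cI(0)\chi_0,\qquad\chi_0\in|0\rangle\otimes\cF_\perp^{\le M},\qquad\|\chi_0\|\asymp N^{\frac14}.
\]
Moreover, if $M+\nu\ls N^{1/2-c}$ for some $c>0$, then \eqref{number} and Markov's inequality give, for large $N$,
\begin{equation}\label{Ilow}
\|\cI(t)\,|0\rangle\otimes\Psi\|\gtrsim N^{-\frac14}\|\Psi\|\qquad\text{for }\Psi\in\cF_\perp^{\le M}.
\end{equation}

\medskip\noindent\emph{Step 2: expansion of the error.}
For a word $\mathbf j\in\{0,1,2\}^n$, let $|\mathbf j|=j_1+\dots+j_n$ and
\[
D_{\mathbf j}(t)=(-i)^n\int_{0<t_1<\dots<t_n<t}B_{j_n}(t_n)\cdots B_{j_1}(t_1).
\]
Fix $L\in\mathbb N$. Words of length at most $L+1$, applied to $\chi_0$, involve only vectors with at most $2L+2$ quanta in the mode $b$ and at most $M+4L+4$ particles in $\cF_\perp$. We compress the $B_j$ to this space and use it to define $\tn{B_j}$. On this space $\|\fb-1\|\ls g$. By \eqref{crude}, the logarithms in Lemma~\ref{lem:dyson} are $\la1$.

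Suppose that $\tn{B_j}\la N^{-c}$ on $[0,\tau]$ for $j=0,1,2$ and some $c>0$. Put
\[
\chi_z(t)=\sum_{n=0}^L\ \sum_{\mathbf j\in\{0,1,2\}^n}z^{|\mathbf j|}D_{\mathbf j}(t)\chi_0 .
\]
By \eqref{intertwine}, $(i\partial_t-H_z)\cI\chi_z$ equals $-\cI(B_0+zB_1+z^2B_2)$ applied to the terms with $n=L$. By \eqref{crude} and Lemma~\ref{lem:dyson}, its norm is $\ls N^{C_0+2-cL}$ for $|z|\le1$.

The propagator $U_z$ is unitary for $z=1$. By \eqref{trivial}, it is uniformly bounded for $|z|=N^{-1-d\beta}$. For these values of $z$, Duhamel's formula gives
\[
\|U_z(t,0)\psi_0-\cI(t)\chi_z(t)\|\ls N^{C_0+2-cL}.
\]
Cauchy's estimate on the small circle bounds the first $a$ Taylor coefficients of this difference. We conclude that, for $t\le\tau$,
\begin{equation}\label{master}
\psi(t)-\psia(t)=\cI(t)\sum_{n\le L}\ \sum_{\mathbf j\in\{0,1,2\}^n,\ |\mathbf j|\ge a}D_{\mathbf j}(t)\chi_0+O(N^{C_1-cL}),
\end{equation}
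where $C_1=C_0+2+a(1+d\beta)$ is independent of $L$. By choosing $L$ large, we make the last term smaller than any prescribed power of $N$.

\medskip\noindent\emph{Step 3: part (a).}
Take $\tau=T$. The hypothesis implies $M\le N^{1/3}$. By \eqref{cor},
\[
\tn{B_0}+\tn{B_1}\la\ee_M,\qquad\tn{B_2}\la\ee_M^2 .
\]
Lemma~\ref{lem:dyson} and \eqref{Iup} yield
\begin{equation}\label{words}
\|\cI(t)D_{\mathbf j}(t)\chi_0\|\la\ee_M^{|\mathbf j|+\#\{l:\,j_l=0\}}.
\end{equation}
Since $\ee_M\ge N^{-1/2}$, part (a) follows from \eqref{master}.

\medskip\noindent\emph{Step 4: part (b).}
Let $M=N^{1-\gamma}$. Split $\psi_0$ into the part with $\cN_{\varphi_0}\le M$ and $O(\log N)$ parts with $n/2<\cN_{\varphi_0}\le n$, where $n=2^jM$. By A3, these parts have squared norm $\ls(M/n)^A$. Let $M_1\ge M$ be such that $\ee_{M_1}$ is bounded by a negative power of $N$. We have $\ee_n^2\le(n/M)^3\ee_M^2$ and $A\ge3a$. By (a), the parts with $n\le M_1$ therefore contribute $\la\ee_M^{2a}$ to the squared error.

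Choose $M_1=MN^{\delta/6}$, so that $\ee_{M_1}^2\ls N^{-\delta/2}$. By \eqref{trivial}, the remaining parts contribute
\[
\ls N^{2a(1+d\beta)-A\delta/6}\le N^{-a}\le N^{-a\delta}.
\]
This proves the first assertion.

Now let $\delta_0>0$ and $A\ge6a$. Choose instead $M_1^3=N^{1-\epsilon}/\nu$. For small $\epsilon>0$ this choice is admissible, and $M_1\ge\max\{M,\lambda^d\}$. In terms of the norms $\|\phi\|_{[m]}=\|(\sum_jq_j+\lambda^d)^{m/2}\phi\|$, taken at the appropriate times, \cite[Proposition 3.3(b) and Lemma 3.5]{BPPS} state that
\[
\|U_0(t,t')\phi\|_{[m]}\ls\|\phi\|_{[m]},\qquad\|\mathcal C\phi\|_{[m]}^2\ls\frac{\lambda^d}N\|\phi\|_{[m+3]}^2,\qquad\|\mathcal Q\phi\|_{[m]}^2\ls\frac{\lambda^{2d}}{N^2}\|\phi\|_{[m+4]}^2 .
\]
Thus $\|T_j\mathbf 1(\cN_{\varphi_0}\le n)\|^2\ls(n^3\lambda^d/N)^j$ for $n\ge M_1$. Each such part contributes at most a constant times
\[
\Big(1+\frac{n^3\lambda^d}N\Big)^a\Big(\frac Mn\Big)^{6a}\ls N^{2a\epsilon}\Big(\frac{M^3\lambda^d}N\Big)^a\Big(\frac{M^3\nu}N\Big)^a\le N^{2a\epsilon}\ee_M^{2a}.
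\]
Since $\epsilon$ is arbitrary, the proof is complete. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Choose a normalised $\varphi_0\in C_c^\infty$ with $\varphi_0\ge0$, $\varphi_0(0)>0$ and
\[
\zeta^{(1)}:=q(0)\Big(\varphi_0\lim_{N\to\infty}w*\varphi_0^2\Big)\ne0 .
\]
The last condition is automatic for $\beta>0$, where $\zeta^{(1)}=(\int v)\,q(0)\varphi_0^3$. For $\beta=0$, it holds if $\varphi_0$ consists of two distant bumps of equal shape and different heights. For small $T$, all Sobolev norms of $\varphi_t$ are bounded uniformly in $N$.

\medskip\noindent\emph{Step 1: reduction to a polynomial.}
Let $\delta>0$ and $M=N^{1-\gamma}$. Let $Y_a(t)$ be the coefficient of $z^a$ in the Dyson series generated by $z(\K_3+\K_3^*)+z^2\K_4$ on $\cF_\perp$. For $\zeta\perp\varphi_0$ with $\|\zeta\|\ls1$ and $0\le u\le M^{1/2}$, put
\[
\Omega_u=e^{u(a^*(\zeta)-a(\zeta))}\Omega,\qquad y(u)=\lr{\Omega_u,Y_a(t)\Omega_u}.
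\]
Let $M'=MN^\epsilon$ with $\epsilon>0$ small, and let $\psi_0$ be the normalisation of $\cI(0)\,|0\rangle\otimes\mathbf 1(\cN\le M')\Omega_u$. The particle number in $\Omega_u$ has a Poisson distribution with mean $\ls M$. Hence $\psi_0$ satisfies A3 for every $A$. By \eqref{crude}, the cut-off changes $Y_a\Omega_u$ by less than any power of $N$.

In \eqref{master}, discard the words with $|\mathbf j|>a$ or with a letter $0$, and replace $\fb$ by $1$. By \eqref{words} and $g\ls\ee_{M'}$, the error is $\la\ee_{M'}^{a+1}$. This is $o(\ee_M^a)$ if $\epsilon$ is small enough. What remains is $g^a\cI(t)Y_a(t)\chi_0$, so \eqref{Ilow} gives
\begin{equation}\label{low}
\|\psi(t)-\psia(t)\|\gtrsim g^a|y(u)|-o(\ee_M^a).
\end{equation}

Conjugation with the Weyl operator in $\Omega_u$ shifts $A_x(t)$ by $u\zeta_t(x)$, where $\zeta_t=\cc_t\zeta+\cs_t\bar\zeta$ is orthogonal to $\varphi_t$. Therefore $y(u)=\sum_{m\le3a}y_mu^m$ is a polynomial. By the equivalence of norms in finite dimensions,
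\[
\max_{0\le u\le M^{1/2}}|y(u)|\gtrsim|y_m|M^{m/2}\qquad\text{for each }m .
\]
Part (a) follows once we find $(\zeta,t)$ with $|y_{3a}|\gtrsim\nu^{a/2}$ and, in case $d\ge3$ and $\beta>0$, another pair $(\zeta,t)$ with $|y_a|\gtrsim\kappa^a$.

\medskip\noindent\emph{Step 2: the coefficient $y_{3a}$.}
Words containing $\K_4$ have degree less than $3a$ in $u$. Hence
\[
y_{3a}=\frac1{a!}\Big(-2i\int_0^t\operatorname{Re}\mathcal P_{t'}(\zeta_{t'})\,dt'\Big)^a,\qquad
\mathcal P_t(\zeta)=\int\varphi_t\bar\zeta\,\big(w*|\zeta|^2-\|\zeta\|^2V^{\varphi_t}\big).
\]
Let $\zeta^{(2)}\in C_c^\infty$ be real, normalised and supported far from $\varphi_0$. Then
\[
\mathcal P_0(\zeta^{(1)})-\mathcal P_0(\zeta^{(1)}+\zeta^{(2)})=\lr{\zeta^{(1)},V^{\varphi_0}\varphi_0}\to\|\zeta^{(1)}\|^2\qquad(N\to\infty).
\]
So the real number $\mathcal P_0(\zeta)$ satisfies $|\mathcal P_0(\zeta)|\gtrsim1$ for one of these two choices of $\zeta$. The operators $\mathcal V$ and $K_2$ are uniformly bounded on every $H^m$. Hence $\varphi_t=\varphi_0+O(t)$ and $\zeta_t=\zeta+O(t)$ in $L^2\cap L^\infty$. For a small fixed $t$ we obtain $|y_{3a}|\gtrsim1$. This is sufficient if $\nu=1$.

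If $d\ge5$ and $\beta>0$, take $\phi(x)=\lambda^{d/2}e^{-\lambda^2|x|^2}$ and $\zeta=q(0)\phi$. By \eqref{cs},
\[
\|\zeta_t-\phi\|\ls\lambda^2t+\lambda^{-d/2}.
\]
The cubic form $\mathcal P_t$ has norm $\ls\lambda^{d/2}$ on $L^2$. Since $v\ge0$ and $\varphi_0(0)>0$, we have $\operatorname{Re}\mathcal P_t(\phi)\gtrsim\lambda^{d/2}$ for small $t$ and large $N$. Take $t=c\lambda^{-2}$ with a small constant $c$. Then $|y_{3a}|\gtrsim\lambda^{a(d/2-2)}=\nu^{a/2}$.

\medskip\noindent\emph{Step 3: the coefficient $y_a$.}
Let $d\ge3$ and $\beta>0$, and take $\zeta=\zeta^{(1)}$. For $u\le1$, we may apply Proposition~\ref{prop} and Lemma~\ref{lem:dyson} with cut-off $N^\epsilon$ for any $\epsilon>0$. They show that replacing $\K_3$ by $\bL$ and $\K_4$ by $E$ changes $y(u)$ by $\la\kappa^a(\nu/\kappa)^{1/2}$. As $\nu/\kappa$ is a negative power of $N$, every coefficient changes by $o(\kappa^a)$. After the replacement, the polynomial has degree at most $a$, and we read off
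\[
y_a=\frac1{a!}\Big(2i\operatorname{Re}\int_0^t\!\!\iint(w\omega)(x-y)\,|\varphi_{t'}(x)|^2\,\overline{\varphi_{t'}(y)}\zeta_{t'}(y)\,dt'\Big)^a+o(\kappa^a).
\]
The function $w\omega$ is non-negative and supported in $|x|\ls\lambda^{-1}$. By Plancherel's theorem, $\int w\omega\asymp\kappa$. Since $\lr{\varphi_0^3,\zeta^{(1)}}>0$, a small fixed $t$ gives $|y_a|\gtrsim\kappa^a$. This proves (a).

\medskip\noindent\emph{Step 4: part (b).}
Suppose first that $\delta(\beta,1)>0$. Choose $\gamma'>\gamma$ with $0<a\delta(\beta,\gamma')<\epsilon$. The data from (a) for $\gamma'$ also satisfy A3 for $\gamma$, which proves the claim.

Otherwise $d\ge3$ and $\kappa^2\ge N$. By hypothesis, $\kappa\nu\le N^{1-4c}$ for all small $c>0$. Take $\psi_0=\varphi_0^{\otimes N}$ and $\tau=N^{1-c}\kappa^{-2}\le N^{-c}$. Proposition~\ref{prop} with $M\ls1$ gives
\[
\tn{B_j}\la N^{-c}\quad(j=0,1,2),\qquad\tn{B_2-g^2E}\la N^{-2c},
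\]
so \eqref{master} applies. Since $\int w\omega^2\ge(\int w\omega)^2/\int w\gtrsim\kappa^2$, the phase $\vartheta=g^2\int_0^\tau E\,dt$ satisfies $\vartheta\gtrsim N^{-c}$.

Let $m$ be the least integer with $2m\ge a$. All words in \eqref{master} have length at least $m$, and those of greater length contribute $\la N^{-c(m+1)}$. The words of length $m$ are $(2,\dots,2)$ and, if $a$ is odd, those in which one letter $2$ is replaced by $1$. Within the same error, we may set $\fb=1$. The words containing a letter $1$ then change the parity of $\cN$. Hence, applied to $\Omega$, the words of length $m$ produce a vector with vacuum component
\[
\frac{(-i\vartheta)^m}{m!}+o(N^{-cm}).
\]
As $\nu^2\le N^{1-4c}$, we can use \eqref{Ilow} and obtain $\|\psi(\tau)-\psia(\tau)\|\gtrsim N^{-cm}$. It remains to choose $c<\epsilon/(2m)$. \qed

\begin{thebibliography}{99}
\small
\bibitem{BDN} L.~Boßmann, C.~Dietze and P.~T.~Nam. Focusing dynamics of 2D Bose gases in the instability regime. arXiv:2307.00956.
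\bibitem{BPPS} L.~Boßmann, N.~Pavlovi\'c, P.~Pickl and A.~Soffer. Higher order corrections to the mean-field description of the dynamics of interacting bosons. \emph{J. Stat. Phys.} 178 (2020), 1362--1396. Numbering as in arXiv:1905.06164.
\bibitem{BPePS} L.~Boßmann, S.~Petrat, P.~Pickl and A.~Soffer. Beyond Bogoliubov dynamics. \emph{Pure Appl. Anal.} 3 (2021).
\bibitem{BNNS} C.~Brennecke, P.~T.~Nam, M.~Napi\'orkowski and B.~Schlein. Fluctuations of $N$-particle quantum dynamics around the nonlinear Schrödinger equation. \emph{Ann. Inst. H. Poincar\'e C} 36 (2019).
\bibitem{COS} C.~Caraci, J.~Oldenburg and B.~Schlein. Quantum fluctuations of many-body dynamics around the Gross--Pitaevskii equation. arXiv:2308.11687.
\bibitem{CLS} L.~Chen, J.~O.~Lee and B.~Schlein. Rate of convergence towards Hartree dynamics. \emph{J. Stat. Phys.} 144 (2011).
\bibitem{CK} M.~Christ and A.~Kiselev. Maximal functions associated to filtrations. \emph{J. Funct. Anal.} 179 (2001).
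\bibitem{ESY} L.~Erd\H{o}s, B.~Schlein and H.-T.~Yau. Derivation of the cubic non-linear Schrödinger equation from quantum dynamics of many-body systems. \emph{Invent. Math.} 167 (2007).
\bibitem{GV79} J.~Ginibre and G.~Velo. The classical field limit of scattering theory for non-relativistic many-boson systems I. \emph{Commun. Math. Phys.} 66 (1979).
\bibitem{GV80} J.~Ginibre and G.~Velo. The classical field limit of non-relativistic bosons I. \emph{Ann. Phys.} 128 (1980).
\bibitem{GM} M.~Grillakis and M.~Machedon. Pair excitations and the mean field approximation of interacting bosons I. \emph{Commun. Math. Phys.} 324 (2013).
\bibitem{GMM} M.~Grillakis, M.~Machedon and D.~Margetis. Second-order corrections to mean field evolution of weakly interacting bosons I. \emph{Commun. Math. Phys.} 294 (2010).
\bibitem{IO} R.~J.~Iorio and M.~O'Carroll. Asymptotic completeness for multi-particle Schroedinger Hamiltonians with weak potentials. \emph{Commun. Math. Phys.} 27 (1972).
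\bibitem{KT} M.~Keel and T.~Tao. Endpoint Strichartz estimates. \emph{Amer. J. Math.} 120 (1998).
\bibitem{KPV} C.~E.~Kenig, G.~Ponce and L.~Vega. Oscillatory integrals and regularity of dispersive equations. \emph{Indiana Univ. Math. J.} 40 (1991).
\bibitem{Kurtz} D.~S.~Kurtz. Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces. \emph{Trans. Amer. Math. Soc.} 259 (1980).
\bibitem{Kuz} E.~Kuz. Exact evolution versus mean field with second-order correction for bosons interacting via short-range two-body potential. \emph{Differential Integral Equations} 30 (2017), 587--630.
\bibitem{LNS} M.~Lewin, P.~T.~Nam and B.~Schlein. Fluctuations around Hartree states in the mean-field regime. \emph{Amer. J. Math.} 137 (2015).
\bibitem{MPP} D.~Mitrouskas, S.~Petrat and P.~Pickl. Bogoliubov corrections and trace norm convergence for the Hartree dynamics. \emph{Rev. Math. Phys.} 31 (2019).
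\bibitem{NN1} P.~T.~Nam and M.~Napi\'orkowski. Bogoliubov correction to the mean-field dynamics of interacting bosons. \emph{Adv. Theor. Math. Phys.} 21 (2017).
\bibitem{NN2} P.~T.~Nam and M.~Napi\'orkowski. A note on the validity of Bogoliubov correction to mean-field dynamics. \emph{J. Math. Pures Appl.} 108 (2017).
\bibitem{NN3} P.~T.~Nam and M.~Napi\'orkowski. Norm approximation for many-body quantum dynamics: focusing case in low dimensions. \emph{Adv. Math.} 350 (2019).
\bibitem{PP} T.~Paul and M.~Pulvirenti. Asymptotic expansion of the mean-field approximation. arXiv:1710.03618.
\bibitem{Pickl} P.~Pickl. A simple derivation of mean field limits for quantum systems. \emph{Lett. Math. Phys.} 97 (2011).
\bibitem{Rei} L.~Reichmann. Dynamics of two-dimensional Bose gases in the focusing case. arXiv:2610.33212.
\bibitem{RS} I.~Rodnianski and B.~Schlein. Quantum fluctuations and rate of convergence towards mean field dynamics. \emph{Commun. Math. Phys.} 291 (2009).
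\bibitem{Spohn} H.~Spohn. Kinetic equations from Hamiltonian dynamics: Markovian limits. \emph{Rev. Mod. Phys.} 52 (1980).
\end{thebibliography}

\end{document}
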